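# Kinetic equations with perturbed collisions: the phase diagram and a sharp criterion for equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\nu_t=Q\nu_t-\nu_t$, where $Q$ is an inhomogeneous smoothing transform with perturbation $C$. Buraczewski, Dyszewski and Marynych found the long-time behaviour when $C$ has a moment of order greater than one and the underlying branching random walk is in weak disorder. We remove both restrictions: one formula gives the scaling in the weak, boundary and frozen regimes, heavy-tailed $C$ included. We also give a necessary and sufficient condition on $C$ for the existence of an equilibrium.

## 1. Setting and previous results

Let $(N,C,A_1,\dots,A_N)$ be a random vector with $N<\infty$, $C\in\mathbb R$ and $A_k>0$. Its entries may be arbitrarily dependent. Let $Q\nu$ be the law of $C+\sum_k A_kY_k$, where the $Y_k$ are i.i.d. with law $\nu$ and independent of the vector. We consider
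$$\partial_t\nu_t=Q\nu_t-\nu_t,\qquad \nu_0=\operatorname{Law}(R).\tag{1}$$
An *equilibrium* is a fixed point of $Q$. We write $\phi_t$ for the characteristic function of $\nu_t$ and $\widehat Q$ for the action of $Q$ on characteristic functions. Put
$$\Phi(s)=\mathbb E\sum_kA_k^s-1,\qquad f(\eta)=1-\mathbb Ee^{i\eta C}.$$

Start with one particle of weight $1$. A particle $x$ of weight $L(x)$ lives for a standard exponential time. It then draws an independent copy $(N(x),C(x),A_1(x),\dots)$ of the vector and splits into particles of weights $L(x)A_k(x)$. Let $\mathbb T$ be the set of all particles, and let $\mathcal A_t$ and $\mathcal D_t$ be those alive and dead at time $t$. Let $(\mathcal F_t)$ be the natural filtration.

We keep the standing assumptions of [BDM]: $\mathbb EN\in(1,\infty]$, the process does not explode, and the $A_k$ are not a.s. all equal to $1$. By [BDM, Theorem 2.1], the unique solution of (1) is the law of
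$$W_t=C_t+\sum_{x\in\mathcal A_t}L(x)R(x),\qquad C_t=\sum_{x\in\mathcal D_t}L(x)C(x),$$
where the $R(x)$ are i.i.d. copies of $R$, independent of $\mathcal F_\infty$.

### What is known

* **Unperturbed equation.** For $C=0$, scaling limits are known in weak disorder [BL], at the boundary [BBM], and beyond it, in the frozen regime [BKM].
* **Perturbed equation.** For $N=2$, [BLT] proves convergence to equilibrium under contraction conditions. The strongest scaling results I know are those of [BDM]. They all require $\mathbb E|C|^p<\infty$ for some $p>1$, together with $\Phi'(1)<\Phi(1)$ or $2\Phi'(2)<\Phi(2)$.
* **Equilibria.** Sufficient conditions for existence are given in [AM]. The case $C\ge0$, $\Phi(\alpha)=\Phi'(\alpha)=0$, $\alpha<1$ is treated in [BK] under $\mathbb EC^{\alpha+\varepsilon}<\infty$. For nonnegative marks, Skiredj and Berrada [SB] recently identified the critical moment as the exact criterion for boundedness of discounted path sums on the tree. I claim no novelty for criteria on such nonnegative sums.

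### Notation

The letter $K$ denotes finite constants that may change from line to line. Put $\Sigma_t(s)=\sum_{x\in\mathcal A_t}L(x)^s$. For the index $\alpha$ under discussion, $M_t=e^{-t\Phi(\alpha)}\Sigma_t(\alpha)$ is a nonnegative martingale with limit $M_\infty$.

For $\alpha,q\in(0,2]$ we use the following definitions.

* $Y\in\mathsf S_\alpha$ means that $1-\mathbb Ee^{i\eta Y}=(\kappa_Y+o(1))\eta^\alpha$ as $\eta\downarrow0$, for some $\kappa_Y\in\mathbb C$. This class contains the normal domains of attraction of strictly $\alpha$-stable laws, and so covers condition $(H_\alpha)$ of [BDM]. An integrable $Y$ is in $\mathsf S_1$ with $\kappa_Y=-i\mathbb EY$. A centred $Y\in L^2$ is in $\mathsf S_2$ with $\kappa_Y=\mathbb EY^2/2$.
* $Y\in\mathsf M_q$ means that $\mathbb E|Y|^q<\infty$, and that $\mathbb EY=0$ if $q>1$. Then $|1-\mathbb Ee^{i\eta Y}|\le K|\eta|^q$.
* $(P_\alpha)$ means that, for some $p\in(1,2]$, $\mathbb E(\sum_kA_k^s)^p<\infty$ for all $s$ near $\alpha$.
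* The weights are *non-lattice* if $\mathbb P(A_k\in ar^{\mathbb Z}\text{ for all }k)<1$ for all $a>0$ and $r>1$.

## 2. New results

Fix $\alpha\in(0,2]$ and consider three regimes.

* **(W)** $\Phi(\alpha)<\infty$ and $R,C\in\mathsf S_\alpha$. Put $\beta=0$.
* **(B)** $(P_\alpha)$ holds, $\alpha\Phi'(\alpha)=\Phi(\alpha)$, and $R,C\in\mathsf S_\alpha$. Put $\beta=1/2$.
* **(F)** $(P_\alpha)$ holds, $\alpha\Phi'(\alpha)=\Phi(\alpha)$, and $R,C\in\mathsf M_q$ for some $q\in(\alpha,2]$. If $\Phi(\alpha)>0$, the weights are non-lattice. Put $\beta=3/2$.

In (W) let $Z=M_\infty$. It is positive on survival when, for example, $(P_\alpha)$ holds and $\alpha\Phi'(\alpha)<\Phi(\alpha)$; see [BDM, Lemma 5.1]. In (B) and (F) let $Z$ be the limit in probability of $\sqrt n\,M_n$. It exists and is positive on survival (Section 3).

**Theorem 1 (phase diagram).** In each of the three regimes put
$$B_t=\int_0^t(1+s)^{-\beta}e^{s\Phi(\alpha)}\,ds.$$

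(a) If $B_\infty=\infty$, there is $\kappa\in\mathbb C$ such that
$$\lim_{t\to\infty}\phi_t\big(\xi B_t^{-1/\alpha}\big)=\mathbb E\exp(-\kappa\xi^\alpha Z),\qquad \xi>0.$$
In (W) and (B), $\kappa=\kappa_C+\Phi(\alpha)\kappa_R$. In (F), $\kappa\ne0$ unless $\nu_0$ is a point mass fixed by $Q$.

(b) If $B_\infty<\infty$, then $C_t$ converges a.s. to a limit $C_\infty$ whose law is an equilibrium, and $W_t\to C_\infty$ in probability.

Up to constants, the normalisations are as follows.

| | $\Phi(\alpha)>0$ | $\Phi(\alpha)=0$ | $\Phi(\alpha)<0$ |
|---|---|---|---|
| (W) | $e^{t\Phi(\alpha)/\alpha}$ | $t^{1/\alpha}$ | $1$ |
| (B) | $t^{-1/(2\alpha)}e^{t\Phi(\alpha)/\alpha}$ | $t^{1/(2\alpha)}$ | $1$ |
| (F) | $t^{-3/(2\alpha)}e^{t\Phi(\alpha)/\alpha}$ | $1$ | $1$ |

The scaling limits of [BDM] lie in the first row. In that row, heavy-tailed $C$ and the case $\alpha=2$, $\Phi(2)=0$ are new. For the perturbed equation, the unbounded entries of the other two rows are new even when $C$ is bounded. Part (b) is close to known results on fixed points and is included for completeness.

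For finite-variance data the classification is exhaustive.

**Corollary 2.** Suppose that the weights are non-lattice, $\mathbb E(\sum_k(1+A_k^3))^2<\infty$, and $R,C\in L^2$. Suppose that $Q$ fixes no point mass; otherwise a shift reduces (1) to the case $C=0$.

Let $\gamma=1$ if $\mathbb EC+\Phi(1)\mathbb ER\neq0$, and $\gamma=2$ otherwise. Let $\vartheta$ be the root of $s\Phi'(s)=\Phi(s)$ in $(0,2]$, with $\vartheta=\infty$ if there is none. Take $\alpha=\min(\gamma,\vartheta)$, and take $\beta=0,\frac12,\frac32$ according as $\gamma<\vartheta$, $\gamma=\vartheta$, $\gamma>\vartheta$. Then $W_t/B_t^{1/\alpha}$ converges in distribution to a law different from $\delta_0$.

For example, let $N=2$ and let $\log A_k$ be normal with mean $-\log2$ and variance $\frac12\log 2$. Then $\Phi(2)=\Phi'(2)=0$. If $R=0$ and $C$ is centred with variance $1$, then $\mathbb EW_t^2=t$, but the correct normalisation of $W_t$ is $t^{1/4}$.

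For the next theorem put
$$\chi=\min\big(2,\ \inf\{s>0:\Phi(s)\le0\}\big).$$
Fatou's lemma and $\mathbb EN>1$ give $\chi>0$.

**Theorem 3 (existence of equilibria).** Assume $(P_\chi)$ and $\mathbb E(\sum_kA_k)^\chi<\infty$. The following are equivalent.

1. An equilibrium exists.
2. For some $\nu_0$, the family $(\nu_t)_{t\ge0}$ is tight.
3. Either $\chi<2$ and $\mathbb E|C|^\chi<\infty$, or $\chi=2$ and $C=m(1-\sum_kA_k)$ a.s. for some constant $m$.

Here $C$ and the equilibria are signed, so necessity requires ruling out cancellations. No centring is needed, even when $\chi=1$, in which case the series $\sum_xL(x)C(x)$ may diverge.

**Theorem 4 (relaxation under the critical moment).** Let $\alpha\in(0,2)$, $\Phi(\alpha)=0$, $R\in\mathsf S_\alpha$ and $C\in\mathsf M_\alpha$. If $\alpha=1$, assume also that $\mathbb EC=0$ and $\mathbb E|C|\log^+|C|<\infty$. Then $C_t\to C_\infty$ a.s., and
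$$\phi_t(\xi)\to\mathbb E\exp\big(i\xi C_\infty-\kappa_R\xi^\alpha M_\infty\big),\qquad\xi>0.$$

Theorems 1 and 4 recover the limits of $\phi_t$ in [BDM, Theorems 2.6, 2.8, 2.9]. We do not treat slowly varying corrections to stable tails, and the constant $\kappa$ in (F) is not explicit.

## 3. Preliminaries

The branching property gives
$$W_{u+t}=C_u+\sum_{x\in\mathcal A_u}L(x)W_t^{(x)},\tag{2}$$
where, given $\mathcal F_u$, the $W_t^{(x)}$ are i.i.d. with law $\nu_t$. By telescoping, $W_t-m$ is the process built from the shifted data
$$R'=R-m,\qquad C'=C+m\Big(\sum_kA_k-1\Big).\tag{3}$$

Each living particle splits at rate one with a fresh mark. Sums over splitting times are therefore compensated by time integrals of sums over $\mathcal A_t$. We call this the compensation formula.

For $b\ge1$ let $\tau_b$ be the first birth time of a particle of weight greater than $b$. If $\Phi(\alpha)\le0$, then $\Sigma_t(\alpha)$ is a supermartingale, so
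$$\mathbb P(\tau_b<\infty)\le b^{-\alpha}.\tag{4}$$

Besides classical tools, we use three published theorems.

**Theorem AS** [AS, Theorem 1.1]. Consider a supercritical branching random walk with positions $V$. Suppose its first generation satisfies $\mathbb E\sum e^{-V}=1$, $\mathbb E\sum Ve^{-V}=0$ and $\mathbb E\sum V^2e^{-V}<\infty$. Suppose also that $\mathbb E[X(\log^+X)^2+\tilde X\log^+\tilde X]<\infty$, where $X=\sum e^{-V}$ and $\tilde X=\sum V^+e^{-V}$. Then $\sqrt n\sum_{|x|=n}e^{-V(x)}$ converges in probability to a finite limit, which is a.s. positive on survival.

In (B) and (F) we apply this to $V(x)=n\Phi(\alpha)-\alpha\log L(x)$, $x\in\mathcal A_n$. The first three conditions follow from $\mathbb E\Sigma_1(s)=e^{\Phi(s)}$. For the last one, take $s$ near $\alpha$ and note that $\sum_kA_k^{ps}\le(\sum_kA_k^s)^p$, so $\Phi(ps)<\infty$. The Burkholder–Davis–Gundy (BDG) inequality and the compensation formula give
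$$\mathbb E\big|e^{-\Phi(s)}\Sigma_1(s)-1\big|^p\le K\,\mathbb E\Big|\sum_kA_k^s-1\Big|^p\int_0^1e^{u\Phi(ps)}du<\infty.$$
Hence $X,\tilde X\in L^p$, and $Z$ is well defined.

**Theorem BKM** [BKM, Theorem 1.3]. Let $C=0$ and let the weights be non-lattice. Assume $(P_\alpha)$, which implies the moment conditions of [BKM], and $\alpha\Phi'(\alpha)=\Phi(\alpha)$. Put $\mu=\Phi(\alpha)/\alpha$. If $R\in\mathsf M_q$ for some $q\in(\alpha,2]$, then $t^{3/(2\alpha)}e^{-\mu t}W_t$ converges in distribution. The limit is nondegenerate unless $R=0$ a.s., and it solves
$$X\overset d=\sum_kT_kX_k,\qquad T_k=U^\mu A_k.\tag{5}$$
Here $U$ is uniform on $(0,1)$, the $X_k$ are i.i.d. copies of $X$, and $U$, $(X_k)$ and the weights are independent.

**Theorem AM** [AM, Theorems 2.1, 2.2]. Let $(T_k)$ be a.s. finitely many positive weights, not a.s. contained in any one set $r^{\mathbb Z}$. Let $\alpha\in(0,2]$. Suppose that $\mathbb E\sum T_k^s$ equals $1$ at $s=\alpha$, exceeds $1$ on $[0,\alpha)$, and is finite for some $s\in[0,\alpha)$. Let $Z\ge0$ be a nonzero solution of $Z\overset d=\sum T_k^\alpha Z_k$. Then every real solution of $X\overset d=\sum T_kX_k$ has characteristic function $\mathbb E\exp(-\kappa\xi^\alpha Z)$, $\xi>0$, for some $\kappa\in\mathbb C$.

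## 4. Theorem 1(a) in regimes (W) and (B)

In this section write $\Phi=\Phi(\alpha)\ge0$ and $\Sigma_t=\Sigma_t(\alpha)$.

**Lemma 5.** Under the assumptions on the weights in (W) or (B), the following limits hold in probability:
$$\frac1{B_t}\int_0^t\Sigma_s\,ds\to Z,\qquad \frac{\Sigma_t}{B_t}\to\Phi Z,\qquad \frac1{B_t}\max_{x\in\mathcal A_t\cup\mathcal D_t}L(x)^\alpha\to0.$$

*Proof.* We know that $\sup_tM_t<\infty$ a.s., and that $n^\beta M_n\to Z$ in probability along the integers.

Let $m\le n$ be integers with $m\to\infty$ and $n/m\to r$. The variable
$$m^\beta(M_m-M_n)^+-(1-r^{-\beta})m^\beta M_m$$
tends to $0$ in probability. Its modulus is at most $m^\beta M_m$, which is tight and $\mathcal F_m$-measurable. Its conditional expectation given $\mathcal F_m$ therefore tends to $0$ in probability. Since $M$ is a martingale, this yields
$$m^\beta\,\mathbb E\big[|M_n-M_m|\,\big|\,\mathcal F_m\big]\to2(1-r^{-\beta})Z\quad\text{in probability}.\tag{6}$$

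*Case $\Phi>0$.* Here $B_t\sim t^{-\beta}e^{\Phi t}/\Phi$. Take $m=\lfloor t-\sqrt t\rfloor$ and $n=\lceil t+1\rceil$. By (6) and Doob's conditional inequality,
$$\sup_{m\le s\le n}|t^\beta M_s-Z|\to0\quad\text{in probability}.$$
Both $\sup_{s\le m}\Sigma_s$ and $\int_0^m\Sigma_s\,ds$ are a.s. $O(e^{\Phi m})=o(B_t)$. This proves the first two limits. It also shows that the largest jump of $\Sigma$ on $[0,t+1]$, divided by $B_t$, tends to $0$ in probability.

Choose $c>0$ with $\mathbb P(\sum_kA_k^\alpha\ge1+c)\ge c$. Stop when a particle with $L(x)^\alpha>\varepsilon B_t$ first appears. With conditional probability at least $c(1-e^{-1})$, this particle causes a jump of size at least $c\varepsilon B_t$ within one unit of time. So the probability that such a particle appears by time $t$ tends to $0$.

*Case $\Phi=0$.* The last two limits follow from $\sup_tM_t<\infty$, and the first is immediate in (W). In (B) we must show $t^{-1/2}\int_0^tM_s\,ds\to2Z$. By monotonicity of the integral we may take $t$ to be an integer. Fix $J\ge2$ and put $t_j=\lfloor jt/J\rfloor$.

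Let $\hat S$ be the random walk with step law $\mathbb E\sum_{x\in\mathcal A_1}L(x)^\alpha\delta_{-\log L(x)}$. It is centred, with finite positive variance. The many-to-one formula gives
$$\mathbb E[M_s;\tau_b=\infty]\le\mathbb P\Big(\min_{j\le \lfloor s\rfloor}\hat S_j\ge-\log b\Big)\le K_b(1+s)^{-1/2}.$$
With (4), this shows that $t^{-1/2}\int_0^{t_1}M_s\,ds\to0$ in probability as $J\to\infty$, uniformly in $t$.

Next, as $t\to\infty$,
$$t^{-1/2}\sum_{j=1}^{J-1}(t_{j+1}-t_j)M_{t_j}\to Z\sum_{j=1}^{J-1}(jJ)^{-1/2},$$
and the last sum tends to $2$ as $J\to\infty$.

It remains to bound the errors $Y_j=t^{-1/2}\int_{t_j}^{t_{j+1}}|M_s-M_{t_j}|\,ds$. Since $|M_s-M_{t_j}|$ is a submartingale, (6) bounds $\sum_j\mathbb E[Y_j|\mathcal F_{t_j}]$ by a quantity converging in probability to
$$Z\sum_{j=1}^{J-1}(jJ)^{-1/2}\,2\big(1-(1+1/j)^{-1/2}\big)\le3ZJ^{-1/2}.$$
By Lenglart's inequality, $\sum_jY_j\to0$ in probability as $t\to\infty$ and then $J\to\infty$. ∎

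We cannot condition on the tree, because $C$ may depend on the weights. We use instead the exponential martingale method from the theory of martingale limit theorems.

Fix $\xi>0$, put $\eta=\xi B_t^{-1/\alpha}$, and define
$$I_r=\int_0^r\sum_{x\in\mathcal A_s}f(\eta L(x))\,ds,\qquad \mathcal E_r=e^{i\eta C_r+I_r},\qquad G_t=e^{-I_t}\prod_{x\in\mathcal A_t}\phi_0(\eta L(x)).$$
Then $\phi_t(\eta)=\mathbb E[\mathcal E_tG_t]$, and $\operatorname{Re}I_r$ is continuous and nondecreasing in $r$. Lemma 5 gives, in probability,
$$I_t\to\kappa_C\xi^\alpha Z,\qquad G_t\to G:=\exp\big(-(\kappa_C+\Phi\kappa_R)\xi^\alpha Z\big).$$
Since $|G_t|\le1$, the second convergence also holds in $L^1$.

By the compensation formula, $\mathcal E$ is a local martingale. Fix $a>0$ and let $\tau$ be the first time at which $\operatorname{Re}I_r=a$. Then $\mathcal E_{r\wedge\tau}$ is a martingale bounded by $e^a$. For fixed $r$ and bounded $\mathcal F_r$-measurable $H$,
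$$\mathbb E[H\mathcal E_{t\wedge\tau}]=\mathbb E[H\mathcal E_{r\wedge\tau}]\to\mathbb EH\qquad(t\to\infty),$$
because $\eta\to0$. By $L^1$ approximation, $\mathbb E[G\mathcal E_{t\wedge\tau}]\to\mathbb EG$. Hence $\mathbb E[G_t\mathcal E_{t\wedge\tau}]\to\mathbb EG$.

Finally, $G_t\mathcal E_t$ and $G_t\mathcal E_{t\wedge\tau}$ both have modulus at most $1$, and they agree when $\operatorname{Re}I_t<a$. Since $I_t$ converges in probability, letting $a\to\infty$ gives $\phi_t(\eta)\to\mathbb EG$. ∎

## 5. Tightness implies moments, and the frozen regime

**Lemma 6.** Let $s>0$ and suppose that $\Phi>0$ on $[0,s]$, with infinite values allowed. There are $h\in\mathbb N$, $\rho\in(0,1)$ and $\delta>0$ such that, for all $n\ge0$,
$$\mathbb P\big(\#\{x\in\mathcal A_{nh}:L(x)\ge\rho^n\}\ge\rho^{-sn}\big)\ge\delta.$$

*Proof.* Keep the $k$-th child only if $k\le J$ and $A_k\in[1/J,J]$. The corresponding functions $\Phi_J$ are finite and convex, and they increase to $\Phi$. By compactness, $\Phi_J>0$ on $[0,s]$ for some $J$.

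There is $v>0$ with $\inf_{r\ge0}(\Phi_J(r)+rv)>sv$. Indeed, if $\Phi_J'(s)<0$, take $v=-\Phi_J'(s)$. Otherwise $\inf_{r\ge0}\Phi_J(r)>0$, and any small $v$ works.

Let $m_h$ be the mean number of retained particles alive at time $h$ with weight at least $e^{-vh}$. The Cramér–Chernoff theorem gives $h^{-1}\log m_h\to\inf_{r\ge0}(\Phi_J(r)+rv)$. Choose $h$ with $m_h\ge2e^{svh}$, and put $\rho=e^{-vh}$. Repeating this selection every $h$ units of time gives a Galton–Watson process with mean $m_h$ and finite variance. Its normalised size is bounded in $L^2$, so the Paley–Zygmund inequality proves the claim. ∎

**Lemma 7.** In the setting of Lemma 6, let $a_t>0$ satisfy $a_{t+h}\le\lambda a_t$ for some $\lambda\ge1$. If $(W_t/a_t)_{t\ge0}$ is tight, then $\sup_t\mathbb E|W_t/a_t|^r<\infty$ for every $r>0$ with $(\lambda/\rho)^r\rho^s<1$.

In particular, a tight solution of (1) has bounded moments of every order $r<\chi$.

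*Proof.* Let $\tilde W_t$ be the difference of two independent copies of $W_t$. By (2), two copies of $W_{t+nh}$ that are conditionally independent given $\mathcal F_{nh}$ differ by $\sum_{x\in\mathcal A_{nh}}L(x)\tilde W_t^{(x)}$. Tightness and Lévy's inequality for symmetric summands give $y$ such that, for all $t$ and $n$,
$$\mathbb P\Big(\max_{x\in\mathcal A_{nh}}L(x)|\tilde W^{(x)}_t|>y\lambda^na_t\Big)<\delta/2.$$
If $\mathbb P(|\tilde W_t|>y(\lambda/\rho)^na_t)>\rho^{sn}$, Lemma 6 would make the left side at least $\delta(1-e^{-1})>\delta/2$. Hence
$$\mathbb P\big(|\tilde W_t|>y(\lambda/\rho)^na_t\big)\le\rho^{sn}\quad\text{for all }t,n.$$
The medians of $W_t/a_t$ are bounded, so the weak symmetrisation inequality finishes the proof. ∎

**Proof of Theorem 1(a) in regime (F).** Here $\mu=\Phi(\alpha)/\alpha>0$. The line $s\mapsto\mu s$ is tangent to $\Phi$ at $\alpha$. By strict convexity, $\Phi(s)>\mu s$ for $s\neq\alpha$, so $\Phi>0$ on $[0,\infty)$. Put
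$$a_t=(1+t)^{-3/(2\alpha)}e^{\mu t}.$$
This is asymptotic to a constant multiple of $B_t^{1/\alpha}$.

Decrease $q$ so that $\Phi(q)<\infty$. Then $C_l,W_l\in\mathsf M_q$ for every $l\ge0$. For $q\le1$ this follows from subadditivity. For $q>1$, apply BDG to the local martingale $C_t$, and the von Bahr–Esseen inequality to the sum over $\mathcal A_l$.

*Step 1: $C_t/a_t$ is tight.* By (2) with $R=0$, the increment $C_{u+1}-C_u$ has the law of the unperturbed solution at time $u$ started from $\operatorname{Law}(C_1)$. By Theorem BKM, and weak continuity on bounded time intervals, these laws rescaled by $a_u$ are tight.

Lemma 7, applied to that unperturbed solution, gives $r\in(0,1]$ with $\mathbb E|C_{u+1}-C_u|^r\le Ka_u^r$ for all $u\ge0$. Therefore
$$\mathbb E|C_t-C_{t-\lfloor t\rfloor}|^r\le K\sum_{k=1}^{\lfloor t\rfloor}a_{t-k}^r\le Ka_t^r.$$
Since $\sup_{u\le1}|C_u|<\infty$ a.s., the claim follows.

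*Step 2: convergence.* As in the Gaussian case of [BDM], we absorb the last $l$ units of time into the initial condition. By (2), $W_t-C_{t-l}$ has the law of the unperturbed solution at time $t-l$ started from $\nu_l$. By Theorem BKM, $(W_t-C_{t-l})/a_t$ converges in distribution to a solution of (5). Call its characteristic function $\omega_l$.

Since $a_{t-l}/a_t\to e^{-\mu l}$, Step 1 gives
$$\lim_{l\to\infty}\limsup_{t\to\infty}|\phi_t(\xi/a_t)-\omega_l(\xi)|=0.$$
Step 1 and the case $l=0$ also show that $W_t/a_t$ is tight. Every subsequential limit has characteristic function $\lim_l\omega_l$. So $W_t/a_t$ converges in distribution, and its limit solves (5) by dominated convergence.

*Step 3: identification.* We have $\mathbb E\sum_kT_k^s=(1+\Phi(s))/(1+\mu s)$, and $U^\mu$ has a density. So the weights in (5) satisfy the hypotheses of Theorem AM.

Lemma 5 concerns only the weights, and its case (B) gives $\sqrt t\,M_t\to Z$ in probability along real $t$. Decomposing at the first splitting time $-\log U$ gives $Z\overset d=\sum_kT_k^\alpha Z_k$. Theorem AM now gives the stated form of the limit.

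*Step 4: nondegeneracy.* We have $\nu_l\ge e^{-l}\nu_0$. Hence, unless $\nu_0$ is a point mass fixed by $Q$, some $\nu_l$ is nondegenerate. For this $l$, (2) and the Cauchy–Schwarz inequality give
$$|\phi_t(\xi/a_t)|^2\le\mathbb E\prod_{x\in\mathcal A_{t-l}}|\phi_l(\xi L(x)/a_t)|^2.$$
The right side is the rescaled characteristic function of the unperturbed solution started from the symmetrisation of $\nu_l$. By Theorem BKM, its limit is less than $1$ for some $\xi>0$. Thus $\kappa\ne0$. ∎

## 6. Convergence to equilibrium

In this section $\Phi(\alpha)\le0$. Let $\mathbb T_b$ be the set of particles that, together with all their ancestors, have weight at most $b$. Put
$$\mathcal N(y)=\#\{x\in\mathbb T:L(x)\ge1/y\},$$
and let $\mathcal N_b(y)$ be the same count restricted to $\mathbb T_b$.

Call a bounded measurable function $d$ on $(0,\infty)$ *negligible* if either $\Phi(\alpha)<0$ and $d(\eta)=O(\eta^\alpha)$, or $\Phi(\alpha)=0$ and
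$$\sum_{n\ge0}e^{\alpha n}\sup\{|d(\eta)|:e^{-n-1}<\eta\le e^{-n}\}<\infty.$$
Then $d^*(\eta)=\sup_{u\le\eta}|d(u)|$ is also negligible. Summing geometric series shows that
$$\eta\mapsto\mathbb E\min(1,\eta|Y|)^q\ \text{ is negligible if }q>\alpha\text{ and }\mathbb E|Y|^\alpha<\infty.\tag{7}$$

The next lemma uses the barrier argument of [BK].

**Lemma 8.** For $b\ge1$ and $y>0$,
$$\mathbb E\mathcal N_b(y)\le K(1+\log b)y^\alpha.$$
Consequently $\mathcal N(y)<\infty$ a.s. and $\max_{x\in\mathcal A_t}L(x)\to0$ a.s. Moreover, $\mathbb E\sum_{x\in\mathbb T_b}d^*(\xi L(x))<\infty$ for every negligible $d$ and every $\xi>0$.

*Proof.* If $\Phi(\alpha)<0$, everything follows from $\mathbb E\sum_{x\in\mathbb T}L(x)^\alpha<\infty$.

Let $\Phi(\alpha)=0$, and let $(S_n)$ be the random walk with step law $\mathbb E\sum_kA_k^\alpha\delta_{-\log A_k}$. Since $\mathbb Ee^{\alpha S_1}=\mathbb EN>1$, we have $\mathbb P(S_1>0)>0$. Let $U^+$ and $U^-$ be the renewal measures on $[0,\infty)$ of its weak ascending and strict descending ladder heights. Both are uniformly bounded on unit intervals.

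Splitting a path at its first minimum and using duality gives, for a unit interval $I$,
$$\sum_n\mathbb P\Big(S_n\in I,\ \min_{j\le n}S_j\ge-\log b\Big)=\int_{[0,\log b]}U^+(I+z)\,U^-(dz)\le K(1+\log b).$$
The first assertion now follows from the many-to-one formula
$$\mathbb E\mathcal N_b(y)=\sum_n\mathbb E\Big[e^{\alpha S_n};\,S_n\le\log y,\ \min_{j\le n}S_j\ge-\log b\Big].\tag{8}$$
The a.s. assertions follow from (4). For the last assertion, group the particles according to $\lfloor-\log(\xi L(x))\rfloor$. ∎

We will use the following fact twice. It follows by integrating over $\xi$.
$$\text{If }e^{i\xi z_n}\to1\text{ for a.e. }\xi\in(0,1),\text{ then }z_n\to0.\tag{9}$$

**Proposition 9.** If $d=\widehat Q\phi_0-\phi_0$ is negligible, then $\nu_t$ converges weakly to an equilibrium. If $f$ is negligible, then $C_t$ converges a.s. and the law of its limit is an equilibrium.

*Proof.* For $\xi>0$ let $\Psi_t=e^{i\xi C_t}\prod_{x\in\mathcal A_t}\phi_0(\xi L(x))$, so that $\phi_t(\xi)=\mathbb E\Psi_t$. By the compensation formula, $\Psi$ is a local martingale plus a drift whose rate has modulus at most $\sum_{x\in\mathcal A_t}|d(\xi L(x))|$.

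Lifetimes have mean one. The expected total variation of the drift up to $\tau_b$ is therefore at most $\mathbb E\sum_{x\in\mathbb T_b}d^*(\xi L(x))$, which is finite by Lemma 8. Since $|\Psi_t|\le1$, the stopped martingale part is uniformly integrable. With (4), it follows that $\Psi_t$ converges a.s. and that
$$\sup_t|\phi_t(\xi)-\phi_0(\xi)|\le2b^{-\alpha}+\mathbb E\sum_{x\in\mathbb T_b}d^*(\xi L(x)).$$
Letting $\xi\downarrow0$ and then $b\to\infty$ shows that $\lim_t\phi_t$ is continuous at $0$. Passing to the limit in $\phi_{t+1}-\phi_t=\int_t^{t+1}(\widehat Q\phi_u-\phi_u)\,du$ shows that the limit law is an equilibrium.

Taking $\phi_0=1$ gives $d=-f$ and $\Psi_t=e^{i\xi C_t}$. By Fubini's theorem and (9), $C_t$ is a.s. Cauchy as $t\to\infty$. ∎

**Proof of Theorem 1(b).** Either $\Phi(\alpha)<0$, or we are in (F) with $\Phi(\alpha)=0$. Put $r=\alpha$ in the first case and $r=q$ in the second. Then $|f(\eta)|+|1-\phi_0(\eta)|\le K\eta^r$. So $f$ is negligible and Proposition 9 applies.

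Moreover, $\Sigma_t(r)\to0$ a.s. In the second case this follows from $\Sigma_t(q)\le M_t\max_{x\in\mathcal A_t}L(x)^{q-\alpha}$ and Lemma 8. Therefore $\prod_{x\in\mathcal A_t}\phi_0(\xi L(x))\to1$ a.s., and $W_t-C_t\to0$ in probability. ∎

**Proof of Theorem 4.** We first check that $f$ is negligible. For $\alpha<1$, use (7) with $q=1$. For $\alpha\ge1$, centring gives $|f(\eta)|\le2\mathbb E\min(\eta|C|,\eta^2C^2)$. The sum $\sum_{n\ge0}e^{\alpha n}\min(ye^{-n},y^2e^{-2n})$ is at most $Ky^\alpha$ if $1<\alpha<2$, and at most $Ky(1+\log^+y)$ if $\alpha=1$.

Thus $C_t\to C_\infty$ a.s. By Lemma 8, $\prod_{x\in\mathcal A_t}\phi_0(\xi L(x))\to\exp(-\kappa_R\xi^\alpha M_\infty)$ a.s. Dominated convergence completes the proof. ∎

**Proof of Corollary 2.** The function $s\Phi'(s)-\Phi(s)$ is strictly increasing on $(0,2]$ and negative near $0$. So $Z$ is positive on survival in each case below.

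If $\gamma=1\le\vartheta$, use (W) or (B), with $\kappa=-i(\mathbb EC+\Phi(1)\mathbb ER)\neq0$. If $\vartheta<\gamma=1$, use (F) with $q=1$.

If $\gamma=2$, shift by $m=\mathbb ER$ as in (3). Then $R',C'\in\mathsf M_2$, and $C'$ is not a.s. zero. If $\vartheta\ge2$, use (W) or (B), where $\kappa=\frac12(\mathbb EC'^2+\Phi(2)\mathbb ER'^2)$ is positive whenever $\Phi(2)\ge0$. If $\vartheta<2$, use (F) with $q=2$.

Whenever $B_\infty<\infty$, the limit law of $W_t$ is an equilibrium, and hence is not a point mass. ∎

## 7. Proof of Theorem 3

By $(P_\chi)$, $\Phi$ is smooth near $\chi$. Hence $\Phi(\chi)\ge0$, with equality if $\chi<2$. When equality holds, $\Phi'(\chi)\le0$, and we use Section 6 with $\alpha=\chi$. The implication $1\Rightarrow2$ is trivial.

### 7.1. A lower bound on the number of particles

**Lemma 10.** Let $\pi$ be a finite measure on $[1,\infty)$. If $I=\int\mathcal N(y)\,\pi(dy)$ is a.s. finite, then $\int y^\chi\,\pi(dy)<\infty$.

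*Proof.* We claim that, for some $\delta>0$,
$$\mathbb P(\mathcal N(y)\ge\delta y^\chi)\ge\delta\qquad\text{for all }y\ge1.\tag{10}$$
Given this, we argue as in Jeulin's lemma. Choose $a$ with $\mathbb P(I\le a)\ge1-\delta/2$. Then $a\ge\mathbb E[I;I\le a]\ge\frac{\delta^2}2\int y^\chi\pi(dy)$.

If $\Phi(\chi)>0$, then (10) follows from Lemma 6 with $s=\chi$. Suppose $\Phi(\chi)=0$. The step $S_1$ has nonnegative mean and all moments, so the ascending ladder height is nondefective with finite mean. By (8) and the renewal theorem,
$$\mathbb E\mathcal N_1(y)=\int_{[0,\log y]}e^{\chi u}\,U^+(du)\ge cy^\chi$$
for some $c>0$.

Let $H(\ell)$ be the mean contribution to $\mathcal N_1(y)$ of a particle of $\mathbb T_1$ with weight $\ell$, together with its descendants. Put $H(\ell)=0$ for $\ell>1$. Lemma 8 gives $H(\ell)\le K(1+|\log\ell|)(\ell y)^\chi$.

Reveal the tree generation by generation. The $n$-th increment of the Doob martingale of $\mathcal N_1(y)$ is a sum over the particles $x\in\mathbb T_1$ of generation $n$. Its terms are the conditionally independent, centred versions of $\sum_kH(L(x)A_k(x))$. Two applications of the von Bahr–Esseen inequality give
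$$\mathbb E|\mathcal N_1(y)-\mathbb E\mathcal N_1(y)|^p\le Ky^{p\chi}\,\mathbb E\Big(\sum_k(1+|\log A_k|)A_k^\chi\Big)^p\ \mathbb E\sum_{x\in\mathbb T_1}(1+|\log L(x)|)^pL(x)^{p\chi}.$$
The two expectations on the right are finite, by $(P_\chi)$ and Lemma 8 respectively. The $L^p$ Paley–Zygmund inequality now yields (10). ∎

### 7.2. The implication $2\Rightarrow3$

By Lemma 7, $\sup_t\mathbb E|W_t|^s<\infty$ for every $s<\chi$.

**Case $\chi<2$.** If $\chi>1$, take $s=1$. Otherwise take $s<\chi$ close to $\chi$. In both cases $2s>\chi$, and $Y=(1+\sum_kA_k^s)^{1/s}$ satisfies $\mathbb EY^\chi<\infty$. By (7), Lemma 8 and (4),
$$\Gamma=\sum_{x\in\mathbb T}\min(1,L(x)Y(x))^{2s}<\infty\quad\text{a.s.}$$
We also have $|1-\phi_u(\eta)|\le K|\eta|^s$, uniformly in $u$.

Fix $t$ and $\xi\in(0,1]$, and consider the bounded martingale
$$\Lambda_r=\mathbb E[e^{i\xi W_t}\mid\mathcal F_r]=e^{i\xi C_r}\prod_{x\in\mathcal A_r}\phi_{t-r}(\xi L(x)),\qquad r\le t.$$
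This is a time-dependent version of the multiplicative martingales used in [AM]. We have $\mathbb E\sum_{r\le t}|\Delta\Lambda_r|^2\le1$. By Doob's inequality, $\inf_{r\le t}|\Lambda_r|\ge\frac12$ outside an event of probability at most $K\xi^s$.

Suppose this lower bound holds. If $x$ splits at time $r\le t$ and $\eta=\xi L(x)$, then
$$\Big|e^{i\eta C(x)}\prod_k\phi_{t-r}(\eta A_k(x))-\phi_{t-r}(\eta)\Big|\le2|\Delta\Lambda_r|.$$
It follows that
$$|e^{i\xi L(x)C(x)}-1|\le2|\Delta\Lambda_r|+K\min(1,L(x)Y(x))^s.$$
Therefore, for every $y>0$,
$$\mathbb P\Big(\sum_{x\in\mathcal D_t}|e^{i\xi L(x)C(x)}-1|^2>8y+K\Gamma\Big)\le K\xi^s+\frac1y.$$

Put $\Theta(\xi)=\sum_{x\in\mathbb T}|e^{i\xi L(x)C(x)}-1|^2$. Letting $t\to\infty$ and then $y\to\infty$ gives $\mathbb P(\Theta(\xi)=\infty)\le K\xi^s$.

The random set $\{\xi:\Theta(\xi)<\infty\}$ is a Borel subgroup of $\mathbb R$. By Fubini's theorem on $(0,\varepsilon)$, the probability that it is Lebesgue-null is at most $K\varepsilon^s$ for every $\varepsilon\in(0,1]$, and hence is zero. By Steinhaus's theorem, this subgroup is a.s. all of $\mathbb R$. By (9), only finitely many $x$ satisfy $L(x)|C(x)|\ge1$.

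Enumerate $\mathbb T$ in breadth-first order. The weight $L(x)$ is determined by the earlier marks, and $C(x)$ is independent of them. Lévy's conditional Borel–Cantelli lemma gives
$$\int_{[1,\infty)}\mathcal N(y)\,\mathbb P(|C|\in dy)<\infty\quad\text{a.s.}$$
Lemma 10 yields $\mathbb E|C|^\chi<\infty$.

**Case $\chi=2$.** Now $0<\Phi(1)<\infty$, and $(W_t)$ is bounded in $L^{3/2}$. Since $\nu_1\ge\int_0^1e^{-u}Q\nu_{1-u}\,du$, some $Q\nu_u$ has a finite first moment. So does $\nu_u$, and therefore $\mathbb E|C|<\infty$.

Shift by $m=-\mathbb EC/\Phi(1)$ as in (3), so that $\mathbb EC'=0$. The mean $\mathbb E(W_t-m)=e^{t\Phi(1)}\mathbb ER'$ is bounded, so $\mathbb ER'=0$. Thus the martingale $C'_t=\mathbb E[W_t-m\mid\mathcal F_t]$ is bounded in $L^{3/2}$. By BDG, $\sum_xL(x)^2C'(x)^2<\infty$ a.s.

If $\mathbb P(C'\ne0)>0$, the conditional Borel–Cantelli lemma for bounded nonnegative summands gives
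$$\int_1^\infty\mathcal N(y)\,2y^{-3}dy=\sum_x\min(1,L(x)^2)<\infty\quad\text{a.s.}$$
This contradicts Lemma 10. So $C'=0$ a.s., which is condition 3.

### 7.3. The implication $3\Rightarrow1$ for $\chi\ne1$

If $\chi=2$, then $\delta_m$ is an equilibrium. If $\chi<1$, then $C\in\mathsf M_\chi$. If $1<\chi<2$, the shift (3) with $m=-\mathbb EC/\Phi(1)$ gives $C'\in\mathsf M_\chi$. In these last two cases the corresponding $f$ is negligible, as shown in the proof of Theorem 4, and Proposition 9 applies.

### 7.4. The implication $3\Rightarrow1$ for $\chi=1$

We construct an initial law whose asymmetric tails cancel the drift produced by $C$. We then apply Proposition 9.

*An approximate Poisson equation.* Let $S=S_1$ and $PF(v)=\mathbb EF(v+S)$. Let $\mathcal W$ be the space of measurable functions with
$$\|F\|=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|F|<\infty.$$
Translation increases this norm by at most a factor $2$. The function
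$$g(v)=\mathbb E[C;|C|\le e^v]\,\mathbf 1_{\{v\ge0\}}$$
has total variation at most $\mathbb E|C|$. Hence $\|g(\cdot+z)-g\|\le K(1+|z|)$.

Let $j=1$ if $\mathbb ES>0$, and $j=2$ if $\mathbb ES=0$. Let $h$ be the $j$-fold integral from $0$ of $h^{(j)}:=-j\,g/\mathbb ES^j$. Taylor's formula gives
$$(Ph-h+g)(v)=\mathbb E\int_0^S(S-z)^{j-1}\big(h^{(j)}(v+z)-h^{(j)}(v)\big)\,dz.$$
Similarly, $(Ph'-h')(v)$ equals $\mathbb E[h'(v+S)-h'(v)]$ if $j=1$, and $\mathbb E\int_0^S(h''(v+z)-h''(v))\,dz$ if $j=2$. Since $S$ has all moments,
$$Ph-h+g\in\mathcal W,\qquad Ph'-h'\in\mathcal W.\tag{11}$$

*The initial law.* Choose $K_0$ so that $k(v)=K_0v^{j-1}$ dominates $|h'(v)|$ for $v\ge0$. Let $\phi_0=e^{-\psi}$ be the characteristic function of the compound Poisson law with Lévy density
$$\frac{k(\log|y|)+\operatorname{sgn}(y)\,h'(\log|y|)}{2y^2}\,\mathbf 1_{\{|y|>1\}}.$$
Then $\operatorname{Re}\psi\ge0$, and $|\psi(\eta)|\le K_s|\eta|^s$ for every $s\in(0,1)$.

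Define $\mathcal Lu(\eta)=\mathbb E\sum_ku(\eta A_k)-u(\eta)$. If $u(e^{-v})=e^{-v}F(v)$, then $\mathcal Lu(e^{-v})=e^{-v}(PF-F)(v)$. We show that $f+\mathcal L\psi$ is negligible.

*Real part.* Write $\operatorname{Re}\psi=\psi_1-\psi_2$, where $\psi_1(\eta)$ and $\psi_2(\eta)$ are the integrals of $(1-\cos\eta y)k(\log y)y^{-2}$ over $(0,\infty)$ and $(0,1)$ respectively. The function $e^v\psi_1(e^{-v})$ is a polynomial of degree at most $j-1$. It is therefore $P$-invariant, and $\mathcal L\psi_1=0$.

For $q>1$ close to $1$ we have $|\psi_2(\eta)|\le K\eta^q$ and $\Phi(q)<\infty$. Thus $\operatorname{Re}\mathcal L\psi(\eta)=O(\eta^q)$.

*Imaginary part.* Put $w(z)=e^{-z}\sin(e^z)-\mathbf 1_{\{z\le0\}}$, so that $|w(z)|\le e^{-|z|}$. A change of variables gives
$$\operatorname{Im}\psi(e^{-v})=-e^{-v}\Big(h(v)+\int_{\mathbb R}w(z)h'(v+z)\,dz\Big).$$
By (11), $\operatorname{Im}\mathcal L\psi(e^{-v})=e^{-v}(g(v)+F(v))$ for some $F\in\mathcal W$.

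On the other hand, for $\eta=e^{-v}\le1$,
$$|f(\eta)+i\eta g(v)|\le2\,\mathbb E\min(1,\eta^2C^2).$$
The terms containing $g$ cancel in $f+\mathcal L\psi$. By (7), this function is negligible.

*Nonlinear terms.* Put $T=\sum_k\psi(\eta A_k)$, so that $\widehat Q\phi_0(\eta)=\mathbb Ee^{i\eta C-T}$. We have
$$e^{i\eta C-T}-1=(e^{i\eta C}-1)+(e^{-T}-1)+(e^{i\eta C}-1)(e^{-T}-1).$$
Also, $|e^{-z}-1+z|+|e^{-z}-1|^2\le K|z|^p$ whenever $\operatorname{Re}z\ge0$. Choose $s<1$ so close to $1$ that $sp>1$ and $\mathbb E(\sum_kA_k^s)^p<\infty$. Then
$$\big|\widehat Q\phi_0-\phi_0+f+\mathcal L\psi\big|(\eta)\le K\big(\mathbb E\min(1,\eta^2C^2)+\eta^{sp}\big).$$
Hence $\widehat Q\phi_0-\phi_0$ is negligible, and Proposition 9 gives an equilibrium. This completes the proof of Theorem 3. ∎
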